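\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sp}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}

\title{Decidability and Complexity for\\ All Regular Correctness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A correctness condition for concurrent objects determines which operations
of a history may be reordered when the history is matched against a
sequential specification. The cost of verifying a finite-state
implementation has been studied separately for linearizability, sequential
consistency, quiescent consistency and their variations. In this paper, we
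classify all \emph{regular} conditions at once. These are the conditions
that retain a part of the order of the history definable in monadic
second-order logic.

We show that the correctness problem of every non-trivial regular condition
is PSPACE-complete, coNEXPTIME-complete, Ackermann-complete or undecidable,
and that one can compute which case applies. The problem is undecidable
exactly when the condition produces all members of one of seven explicit
families of partial orders. The same boundary governs runtime monitoring.
When correctness is decidable, every specification can be monitored with
$O(\log n)$ bits of memory on histories of length $n$. Otherwise, some
specification requires $\Omega(\sqrt n)$ bits.
\end{abstract}

\section{Introduction}

An implementation of a concurrent object is judged by comparing its
histories with a sequential specification. A correctness condition says
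which operations must keep their order in this comparison. Linearizability
\cite{HW} keeps the order of operations that do not overlap. Sequential
consistency \cite{Lamport} keeps the order within each process. Quiescent
consistency keeps the order of operations separated by a moment at which the
object is idle. Each condition has a \emph{membership} problem (is a given
history allowed?) and a \emph{correctness} problem (are all histories of a
given implementation allowed?).

For finite-state systems, Alur, McMillan and Peled \cite{AMP} proved that
correctness is decidable for linearizability and undecidable for sequential
consistency. Dongol and Hierons \cite{DH15,DH17} proved that it is decidable
for quiescent consistency, but undecidable once process order must be kept
as well. Thus an undecidable condition can lie between two decidable ones.
They proposed the analysis of further variations as future work. Behind
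these case studies lies a general question: \emph{which correctness
conditions can be verified, and at what cost?}

We answer this question for every condition whose ordering constraints agree
with the order of the history and can be recognised by a finite automaton.
The condition is fixed, while the implementation and the specification are
finite automata given as input. Our contributions, stated precisely in
Theorem~\ref{thm:main}, are as follows.
\begin{enumerate}
\item We identify seven families of partial orders such that correctness is
  undecidable iff the condition produces all members of one of them.
\item We show that every other non-trivial condition is PSPACE-complete,
  coNEXPTIME-complete or Ackermann-complete. Two further families separate
  these cases.
\item We show that the classification is computable from the definition of
  the condition.
\item We show that correctness is decidable iff every specification has a
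  monitor with logarithmic memory. When this fails, some specification
  requires memory $\Omega(\sqrt n)$.
\end{enumerate}
The main step is a structure theorem. If the seven families are avoided,
then every history splits into blocks that communicate through a finite
interface, and each block is described by a fixed number of counters.

Section~\ref{sec:background} sets up the model. Section~\ref{sec:tame}
states the classification and proves the structure theorem.
Section~\ref{sec:membership} treats membership and constructs the monitors.
Sections~\ref{sec:decidable} and~\ref{sec:wild} treat the decidable and
undecidable cases of correctness. Related work is discussed in
Section~\ref{sec:conclusions}.

\section{Background}\label{sec:background}

\subsection{Problem representation}

All posets are finite, and finite automata (FA) are nondeterministic. The
\emph{height} of a poset is the largest size of a chain. A poset of height
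$H$ is a union of $H$ antichains. We abbreviate monadic second-order logic
to MSO, and use freely that MSO properties of words translate effectively
into FA.

\begin{definition}
A \emph{regular condition} $\C$ consists of a finite alphabet $K$ and MSO
formulas $\mathit{op}(x)$ and $x\prec y$ over words in $K^*$, which are
called \emph{histories}. Positions satisfying $\mathit{op}$ are
\emph{operations}. In every history $w$, the relation $\prec$ must be a
strict partial order on the operations, and $x\prec y$ must imply that $x$
occurs before $y$. We write $P(w)$ for this poset. The condition is
\emph{non-trivial} if the size of $P(w)$ is unbounded.
\end{definition}

The alphabet $K$ holds whatever the condition inspects, such as process
identifiers, invocations, responses and fences. What the specification sees
of an operation is recorded in a \emph{label}. For a finite set $\Lambda$ of
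labels, a \emph{run} is a word over $K\times\Lambda$. It determines a
history $w$ and a labelling of $P(w)$.

\begin{definition}
A \emph{specification} is an FA $\Sp$ over $\Lambda$. It \emph{allows} a
labelled poset if it accepts the label sequence of some linear extension,
and it allows a run if it allows the labelled poset of that run. An
\emph{implementation} is an FA $\Q$ over $K\times\Lambda$.
\begin{enumerate}
\item The \emph{membership problem} for $\C$ asks, given $\Lambda$, $\Sp$
  and a run, whether $\Sp$ allows the run.
\item The \emph{correctness problem} for $\C$ asks, given $\Lambda$, $\Sp$
  and $\Q$, whether $\Sp$ allows every run in $L(\Q)$.
\end{enumerate}
\end{definition}

A \emph{monitor} for $\Sp$ is a deterministic automaton, possibly infinite,
that accepts exactly the allowed runs. Its \emph{memory} at length $n$ is
the binary logarithm of the number of states reached by words of length at
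most $n$.

An FA \emph{ignores} a label if it reads that label by a self-loop at every
state, and in no other way. Every linear extension of an induced subposet is
the restriction of a linear extension of the whole poset. Hence ignoring a
label has the same effect as deleting the elements that carry it.

\subsection{Some regular conditions}

\begin{example}\label{ex:conditions}
Fix a set of at least two processes, and let $K$ contain an invocation and a
response for each. In a well-formed history with no pending calls, let the
operations be the invocations. Other histories have no operations. The label
of an operation may record its process, method, argument and result, since
an implementation can guess the result and check it at the response. The
quiescent points, at which no call is pending, divide a history into
consecutively numbered \emph{epochs}. Each of the following definitions of
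$x\prec y$ gives a regular condition.
\begin{enumerate}
\item Linearizability: the response of $x$ occurs before $y$.
\item Sequential consistency: $x$ occurs before $y$ in the same process.
\item Quiescent consistency: $\mathit{epoch}(x)<\mathit{epoch}(y)$.
\item Quiescent sequential consistency: (2) or (3) holds.
\item Quiescent consistency with slack:
  $\mathit{epoch}(x)+1<\mathit{epoch}(y)$.
\item Quiescent consistency with paired calls: (3) holds, or $x$ and $y$ are
  calls number $2i-1$ and $2i$ of one process, for some $i$.
\end{enumerate}
\end{example}

\subsection{Types}

Fix a regular condition. There is a morphism $h$ from $K^*$ to a finite
monoid $M$ with the following properties. Whether the displayed position of
$uav$ is an operation depends only on $(h(u),a,h(v))$. Whether the two
displayed positions of $uavbv'$ are related by $\prec$ depends only on
$(h(u),a,h(v),b,h(v'))$.

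An \emph{interval} $J$ is a set of consecutive positions of a history. We
write $h(J)$ for the image of the word it spells, and $P(J)$ for the
subposet of $P(w)$ on its operations. If $J$ spells $uav$ and $x$ is the
displayed position, the \emph{type of $x$ in $J$} is $(h(u),a,h(v))$. There
are at most $t=|M|^2|K|$ types. The properties of $h$ give the following.

\begin{proposition}\label{prop:types}
Two operations of the same type in $J$ have the same predecessors and the
same successors outside $J$.
\end{proposition}

\section{Tame conditions}\label{sec:tame}

\subsection{The classification}

Table~\ref{tab:patterns} defines nine families of posets, each indexed by
$k\ge1$. In each family, every member is an induced subposet of the next.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
\textbf{Family} & \textbf{Elements} & \textbf{All order relations}\\ \hline
two chains & $a_i,b_i$ & $a_i\prec a_j$ and $b_i\prec b_j$ for $i<j$\\
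chain and antichain & $a_i,b_i$ & $a_i\prec a_j$ for $i<j$\\
ladders & $a_i,b_i$ & $a_i\prec b_j$ for $i\le j$\\
fences & $a_i,b_i$ & $a_i\prec b_j$ for $j\in\{i,i+1\}$\\
up-stars & $a_i,b_{ij}$ & $a_i\prec b_{ij}$\\
down-stars & $a_i,b_{ij}$ & $b_{ij}\prec a_i$\\
bands & $a_{ij}$ & $a_{ij}\prec a_{i'j'}$ for $i'\ge i+2$\\ \hline
antichains & $a_i$ & none\\
pairs & $a_i,b_i$ & $a_i\prec b_i$
\end{tabular}
\caption{The seven obstructions, followed by two auxiliary families. All
indices range over $1,\dots,k$.}
\label{tab:patterns}
\end{table}

\begin{definition}
A condition \emph{contains} a poset if that poset is isomorphic to an
induced subposet of some $P(w)$. It \emph{admits} a family if it contains
all its members. It is \emph{wild} if it admits one of the seven
obstructions, and \emph{tame} otherwise.
\end{definition}

\begin{theorem}\label{thm:main}
The correctness problem for a non-trivial regular condition $\C$ is
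\begin{enumerate}
\item PSPACE-complete if $\C$ is tame and does not admit antichains;
\item coNEXPTIME-complete if $\C$ is tame and admits antichains but not pairs;
\item Ackermann-complete if $\C$ is tame and admits pairs;
\item undecidable if $\C$ is wild.
\end{enumerate}
Given $\C$, one can compute which case holds. In the first three cases,
every specification has a monitor with memory $O(\log n)$. In the fourth,
there is a specification all of whose monitors have memory
$\Omega(\sqrt n)$.
\end{theorem}

As usual, Ackermann-completeness refers to the class $\mathbf F_\omega$ and
primitive recursive reductions. The theorem is the combination of
Proposition~\ref{prop:effective} and Theorems~\ref{thm:monitor},
\ref{thm:decidable}, \ref{thm:undecidable} and~\ref{thm:memory}.

\begin{example}\label{ex:classified}
Consider Example~\ref{ex:conditions}. Linearizability has antichains of
bounded size and never has two mutually incomparable chains of size two, so
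it falls under case 1. Conditions (2) and (4) admit two chains, and
condition (5) admits bands. For $k\ge3$, each obstruction has a connected
incomparability graph, so under (3) or (6) a copy would lie within one
epoch. An epoch is an antichain under (3), and a disjoint union of chains of
size at most two under (6). These conditions are therefore tame. Since one
pending call can keep an epoch open indefinitely, they fall under cases 2
and 3, respectively.
\end{example}

We will need to describe these shapes in MSO. For chains, antichains, and
disjoint unions of pairs or of stars of arbitrary sizes, this is immediate.
A fence is a poset whose comparability graph is a path with one minimal and
one maximal end. A ladder consists of a lower and an upper antichain such
that, on each side, the neighbourhoods are non-empty, distinct and linearly
ordered by inclusion.

For bands, call a poset \emph{layered} if it is partitioned into non-empty
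layers $A_0,A_1,\dots$ such that $x\in A_i$ is below $y\in A_j$ iff
$j\ge i+2$. Label each element by its layer number modulo $4$. Put
$x\lessdot y$ if $x\prec y$, or if $x,y$ are incomparable and the residue of
$y$ follows that of $x$. The layered posets so labelled are characterised by
three MSO properties: $\lessdot$ is a strict weak order; its classes carry
the residues $0,1,2,3,0,\dots$ in turn; and $x\prec y$ iff
$x\lessdot z\lessdot y$ for some $z$. The layers are the classes of
$\lessdot$.

\begin{proposition}\label{prop:effective}
Given $\C$ and a family in Table~\ref{tab:patterns}, it is decidable whether
$\C$ admits the family. Non-triviality is also decidable.
\end{proposition}

\begin{proof}
Colcombet \cite{Colcombet} proved the following. Given an MSO sentence with
additional atoms $|X|\le N$, all occurring positively, it is decidable
whether some value of $N$ makes it true in all finite words. Failure to
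admit a family has this form. For bands, the sentence says that every
layered subposet has at most $N$ layers (counted by a set of
representatives) or has a layer of size at most $N$. For stars, it says that
every induced union of stars has at most $N$ centres or has a star with at
most $N$ leaves. For the first two families, it bounds one of the two parts.
For the other families, and for triviality, it bounds the size of one set.
\end{proof}

\subsection{Intervals of bounded height}

For the rest of this section, $\C$ is tame. Fix $k\ge3$ such that $\C$
contains none of the seven obstructions of index $k$. An interval $J$ is
\emph{$m$-scattered} if every connected component of the comparability graph
of $P(J)$ has at most $m$ elements. Subintervals inherit this property.

\begin{lemma}\label{lem:height}
For every $H$ there is an $m$ such that every interval $J$ with $P(J)$ of
height at most $H$ is a concatenation of at most $m$ intervals, each
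$m$-scattered.
\end{lemma}

\begin{proof}
Put $d=2Htk$ and $s=d^{2k}$. Along an induced path of a comparability graph
the order alternates in direction, so an induced path on $2k$ vertices would
be a fence. Every component therefore has diameter less than $2k$, and a
component with more than $s$ vertices has a vertex of degree at least $d$.

Let $I\subseteq J$ be an interval that is not $s$-scattered. It has an
operation $x$ comparable with at least $d$ others in $I$. Among these there
is an antichain $B$ of $k$ operations that have the same type in $I$ and lie
all above or all below $x$. We call $(x,B)$ an up-star or a down-star of
$I$, accordingly.

Split $J$ greedily as $I_1\cdots I_nI'$, where each $I_i$ is a shortest
prefix of the remainder that is not $s$-scattered, and $I'$ is
$s$-scattered. Each $I_i$ is an $s$-scattered interval followed by one
position. It therefore suffices to bound $n$.

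Choose a star $(x_i,B_i)$ in each $I_i$, and keep at least half of them, all
of the same direction. Let $i<j$. No element of the $j$th star is below an
element of the $i$th. By Proposition~\ref{prop:types}, each of
\[
x_i\prec x_j,\qquad B_i\prec B_j,\qquad x_i\prec B_j,\qquad B_i\prec x_j
\]
holds either for all the elements concerned or for none. If $n$ is large
enough in terms of $H$ and $k$, Ramsey's theorem gives $\max(k,H+1)$ stars
on which these four truth values do not depend on $i<j$. The first two
relations fail, because the height is at most $H$.

For up-stars, $B_i\prec x_j$ also fails, since it implies $x_i\prec x_j$. If
$x_i\prec B_j$ holds, the centres and one leaf from each star form a ladder.
If it fails, the stars form the up-star obstruction. For down-stars,
$x_i\prec B_j$ fails, and we obtain a ladder or the down-star obstruction
according to whether $B_i\prec x_j$ holds. Each outcome contradicts the
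choice of $k$.
\end{proof}

\subsection{Thin cuts}

A \emph{cut} divides a history $w$ into a prefix and a suffix. Given a
linear extension of $P(w)$, a \emph{stretch} of a set of operations is a
maximal non-empty contiguous part of the extension that consists of members
of the set.

\begin{definition}
A cut is \emph{$r$-thin} if, in every linear extension of $P(w)$, the
operations of the prefix form at most $r$ stretches.
\end{definition}

For fixed $r$, this is MSO-definable. Indeed, a cut fails to be $r$-thin iff
there is a sequence of $2r+1$ distinct operations, taken alternately from
the prefix and the suffix, in which no term is below an earlier term.

Write $X\parallel Y$ if $X$ and $Y$ are disjoint and every element of $X$ is
incomparable with every element of $Y$.

\begin{lemma}\label{lem:thick}
If a cut is not $2g$-thin, there are sets $X$ in the prefix and $Y$ in the
suffix with $|X|=|Y|=g$ and $X\parallel Y$.
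\end{lemma}

\begin{proof}
Take a linear extension with more than $2g$ stretches of the prefix. Form
$Y$ from one operation in each of the first $g$ gaps between them, and $X$
from one operation in each of the last $g$ stretches. Then $Y$ precedes $X$
in the extension, whereas $X$ precedes $Y$ in the history.
\end{proof}

\begin{lemma}\label{lem:far}
Suppose $X\parallel Y$, and a chain $c_1\prec\dots\prec c_{2k}$ occurs in
the history after all of $X$ and before all of $Y$. Then $|X|<k^2$ or
$|Y|<k^2$.
\end{lemma}

\begin{proof}
We cannot have $x\prec c_k\prec y$ with $x\in X$ and $y\in Y$. Hence
$X\parallel\{c_1,\dots,c_k\}$ or $Y\parallel\{c_k,\dots,c_{2k}\}$. Any $k^2$
operations include a chain or an antichain of size $k$. If both sets had at
least $k^2$ elements, we would obtain one of the first two obstructions.
\end{proof}

The next lemma shows that a long region without thin cuts forces a band.

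\begin{lemma}\label{lem:thin}
Let $H=2k^2+4k$. There is an $r$ such that every interval containing a chain
of size $H$ has an $r$-thin cut between two of its positions.
\end{lemma}

\begin{proof}
Passing to a minimal subinterval $J$, we may assume that the height is
exactly $H$. Fix a chain $c_1\prec\dots\prec c_H$ in $J$. With $m$ from
Lemma~\ref{lem:height}, write $J=J_1\cdots J_p$, where $p\le m+2H$, each
$J_i$ is $m$-scattered, and each $c_j$ forms one of these intervals by
itself.

A \emph{class} is the set of operations of one type in one $J_i$. There are
at most $q=t(m+2H)$ classes. Call a class \emph{large} if it has at least
$\ell=k^2+ktm$ elements. Choose $k$ representatives from each large class,
so that all those chosen in one $J_i$ lie in different components of
$P(J_i)$. This can be done greedily, because the earlier choices in $J_i$
exclude fewer than $ktm$ operations.

The representatives in one $J_i$ form an antichain. By
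Proposition~\ref{prop:types}, classes in different intervals are completely
ordered or completely incomparable. The representatives thus induce a
partial order $\sqsubset$ on the large classes, in which
$\alpha\sqsubset\beta$ implies that $\alpha$ lies in a strictly earlier
interval than $\beta$. Let $G$ be its incomparability graph. Define the
\emph{level} of a large class to be the number of $c_j$ before it. By
Lemma~\ref{lem:far}, the levels of adjacent classes differ by less than
$2k$.

Put $g=k^2+q\ell$ and $r=2g$, and suppose that no cut inside $J$ is
$r$-thin. Call a cut between $J_i$ and $J_{i+1}$ \emph{central} if at least
$2k$ of the $c_j$ lie on each side. Apply Lemma~\ref{lem:thick} to a central
cut. By Lemma~\ref{lem:far}, fewer than $k^2$ elements of $X$ lie before
$J$. More than $q\ell$ therefore lie in $J$, so $X$ meets a large class. The
same holds for $Y$. Hence every central cut is crossed by an edge of $G$.

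We use the following consequence of transitivity.
\begin{quote}
$(*)$ If $\alpha\sqsubset\beta$, and we replace one of the two by a
neighbour in $G$ that is distinct from and comparable with the other, then
the direction of the comparison is unchanged.
\end{quote}
By $(*)$, of any two components of $G$, one is entirely below the other.
All intervals used by the first then strictly precede all those used by the
second. It follows that an edge crossing the left end of $J_i$ and an edge
crossing its right end belong to the same component. So one component
crosses all central cuts.

This component has a class of level at most $2k$ and a class of level at
least $H-2k$. A shortest path between them has at least $(H-4k)/2k=k$ edges.
We obtain an induced path $\alpha_1,\dots,\alpha_k$ in $G$. Starting from
the pair $(\alpha_1,\alpha_3)$ and applying $(*)$, we see that all pairs
$(\alpha_i,\alpha_j)$ with $j\ge i+2$ are ordered in the same direction.
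After reversing the path if necessary, its representatives form a band of
index $k$, a contradiction.
\end{proof}

For a given $r$, the \emph{blocks} of a history are the non-empty intervals
obtained by cutting it at all $r$-thin cuts. We can now state the structure
theorem.

\begin{theorem}\label{thm:structure}
If $\C$ is tame, there are $r,s\ge1$ such that every block is a
concatenation of at most $r$ intervals, each $s$-scattered. If $\C$ does not
admit pairs, we may take $s=1$. If it does not admit antichains, we may also
assume that each block is a single position.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:thin}, blocks have height less than $H$ for all
sufficiently large $r$. Lemma~\ref{lem:height} gives the first claim.

If pairs are not admitted, an interval has boundedly many components with
more than one element. In a scattered interval, these components have
boundedly many operations in total. Making each such operation an interval
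by itself leaves boundedly many $1$-scattered intervals, and we increase $r$
accordingly.

Finally, if there is no antichain of size $a$, any $ak$ operations include a
chain of size $k$. Since two chains are excluded, Lemma~\ref{lem:thick}
shows that every cut is $2ak$-thin.
\end{proof}

\section{The membership problem}\label{sec:membership}

We first record the complexity of membership for arbitrary regular
conditions. We then show how to check it block by block for tame conditions.

\subsection{Arbitrary conditions}

\begin{proposition}
Membership is NP-complete if $\C$ admits antichains, and is in PTIME
otherwise.
\end{proposition}

\begin{proof}
The poset of a run is computable in polynomial time, and a linear extension
can be guessed. If antichains have bounded size, there are polynomially many
down-sets. We can then search the graph of pairs consisting of a down-set
and a state of $\Sp$.

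Otherwise, a history with an antichain of size $n$ can be found in time
polynomial in $n$: search the product of a counter with a fixed FA for
histories with a marked antichain. Give the remaining operations an ignored
label. Membership then includes the problem of deciding whether an FA
accepts some permutation of a given word, which is NP-hard \cite{DH15}.
\end{proof}

\subsection{Summarising a block}\label{sec:summary}

Let $\C$ be tame, fix $r,s$ from Theorem~\ref{thm:structure}, and let $\Sp$
be a specification. Split each block $B$ greedily into longest $s$-scattered
intervals $J_1\cdots J_p$. Since subintervals of scattered intervals are
scattered, $p\le r$. We attach the following data to $B$.
\begin{itemize}
\item Its \emph{frame} is $(h(U),h(J_1),\dots,h(J_p),h(V))$, where $U$ and
  $V$ are the parts of the history before and after $B$.
\item The \emph{colour} of an operation in $J_i$ consists of $i$ and its
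  type in $J_i$.
\item A \emph{cell} is a component of some $P(J_i)$. Its \emph{sort} is its
  isomorphism class as a coloured, labelled poset. There are finitely many
  sorts.
\item The \emph{census} of $B$ is the vector that counts its cells of each
  sort.
\end{itemize}
The frame and the colour of an operation determine its type in $B$. The
frame also determines a relation $\lhd$ on colours such that, for $x,y$ in
different cells, $x\prec y$ iff
$\mathit{colour}(x)\lhd\mathit{colour}(y)$. Colours of the same $J_i$ are
unrelated by $\lhd$. Thus the frame and census determine $P(B)$ up to
isomorphism, together with its labels and types.

The \emph{annotation} of a run marks each operation with its colour, the
last operation of each cell with its sort, and the last position of each
block with its frame. Every run has exactly one annotation. All these
notions are MSO-definable, so annotated runs form an effectively regular
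language.

\begin{definition}
Let $J$ be an interval of a run. Cut a linear extension of $P(J)$ into
$n\le2r$ non-empty consecutive pieces. For the $i$th piece, let $T_i$ be the
set of types in $J$ of its operations, and choose a path of $\Sp$, from some
state $p_i$ to some state $p_i'$, that reads its labels. Any sequence
\[
(p_1,T_1,p_1')\cdots(p_n,T_n,p_n')
\]
obtained in this way is a \emph{profile} of $J$. We write $\Pi(J)$ for the
set of profiles of $J$.
\end{definition}

The number of possible profiles is polynomial in the size of $\Sp$. For a
block $B$, the set $\Pi(B)$ depends only on its frame and census. A profile
is \emph{accepting} if it is a single triple leading from the initial state
to a final state, or if it is empty and $\varepsilon\in L(\Sp)$.

Let $B$ be a block with frame $f$, and let $U$ be the prefix before it. We
\emph{glue} a profile $\xi$ of $U$ to a profile $\eta$ of $B$ as follows.
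\begin{enumerate}
\item Interleave their triples, preserving the order of each sequence. A
  triple of $\eta$ may not precede a triple of $\xi$ if they contain types
  $\tau'$ and $\tau$, respectively, such that operations of type $\tau$ in
  $U$ are below operations of type $\tau'$ in $B$.
\item Convert all types to types in $UB$.
\item Merge any number of adjacent triples $(p,T,p')(p',T',p'')$ into
  $(p,T\cup T',p'')$. The result must have at most $2r$ triples.
\end{enumerate}
The possible results depend only on $\xi$, $\eta$ and $f$, so gluing makes
sense for arbitrary sequences of at most $2r$ triples. For sets $Z,Z'$ of
these, let $Z\otimes_fZ'$ be the set of all results. This operation is
monotone in both arguments and computable in polynomial time.

\begin{lemma}\label{lem:glue}
Let a run have blocks $B_1,\dots,B_n$ with frames $f_1,\dots,f_n$. Put
$Z_0=\{\varepsilon\}$ and $Z_j=Z_{j-1}\otimes_{f_j}\Pi(B_j)$. The run is
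allowed iff $Z_n$ contains an accepting profile.
\end{lemma}

\begin{proof}
Write $U_j=B_1\cdots B_j$. Interleaving actual pieces as in step 1 gives a
linear extension of $P(U_j)$, because no operation of $B_j$ is below one of
$U_{j-1}$. By induction, $Z_j\subseteq\Pi(U_j)$. An accepting profile in
$Z_n$ therefore shows that the run is allowed.

Conversely, fix a linear extension of the whole run and an accepting path of
$\Sp$ that reads it. By thinness, each $U_j$ has at most $r$ stretches.
Removing the stretches of $U_{j-1}$ from those of $U_j$ shows that $B_j$ has
at most $2r$ stretches. These stretches and the fixed path define profiles
$\xi_j$ of $U_j$ and $\eta_j$ of $B_j$. We obtain $\xi_j$ by interleaving
$\xi_{j-1}$ and $\eta_j$ in the order of the extension and merging
contiguous pieces. Hence $\xi_j\in Z_j$ for all $j$, and $\xi_n$ is
accepting.
\end{proof}

\subsection{Upper bound for monitoring}

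\begin{theorem}\label{thm:monitor}
If $\C$ is tame, every specification has a monitor with memory $O(\log n)$.
\end{theorem}

\begin{proof}
Take a deterministic FA for the annotated runs, and delete the states from
which acceptance is impossible. A prefix of a run may have several potential
annotations, but at most one leads to any given state. Otherwise, a common
accepted continuation would give one run two annotations.

The monitor follows all these boundedly many annotations. For each, it
stores the state, the set $Z_j$ for the completed blocks, and the number of
cells of each sort seen in the current block. At the end of a block, the
frame and these numbers determine $\Pi(B_{j+1})$, and hence $Z_{j+1}$. The
monitor accepts if an annotation has reached a final state and its set
contains an accepting profile. This is correct by Lemma~\ref{lem:glue}, and
uses a fixed number of counters of value at most $n$.
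\end{proof}

\section{Correctness for tame conditions}\label{sec:decidable}

A vector addition system with states (VASS) is an FA whose transitions add
integer vectors to counters, which must remain non-negative. The
\emph{Parikh image} of a language is its set of letter-count vectors. For a
regular language, this set is effectively semilinear. Let $F_0(n)=n+1$, and
let $F_{i+1}(n)$ be the result of applying $F_i$ to $n$ a total of $n+1$
times. We use three known results.
\begin{description}
\item[(R1)] Inclusion of the Parikh images of two FA is coNEXPTIME-complete
  \cite{Huynh,HH}.
\item[(R2)] It is decidable whether a semilinear set of configurations is
  contained in the reachability set of a VASS \cite{Hauschildt,Leroux13},
  and this can be decided in Ackermannian time \cite{GCL}. By reversing
  transitions, the same holds for the set of configurations that can reach a
  given one.
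\item[(R3)] Reachability from the initial to the final state of a VASS, with
  all counters zero at both ends, is Ackermann-hard \cite{CO,Leroux21}.
  There is an elementary function $e$ such that every positive instance of
  size $n$ has a witness of length at most $F_{e(n)}(e(n))$ \cite{LS}.
\end{description}

\subsection{Lower bounds}

All our reductions select a subposet of $P(w)$ and give every other position
a new label $\bot$, which the specification ignores.

\begin{lemma}\label{lem:transfer}
Given an MSO sentence $\psi$ about labelled posets, one can construct an
implementation $\Q_\psi$, in primitive recursive time, with the following
property. For every $\Sp$, extended to ignore $\bot$, the implementation is
correct iff $\Sp$ allows every model of $\psi$ whose underlying poset $\C$
contains.
\end{lemma}

\begin{proof}
Let $\Q_\psi$ accept the runs in which the positions not labelled $\bot$ are
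operations and induce a model of $\psi$. This is an MSO property of runs.
\end{proof}

We will also use a simple \emph{counting test}. Suppose the elements with
labels $\alpha$ and $\beta$ together form an antichain. An FA for
$(\alpha\beta)^*(\alpha^+\cup\beta^+)$ that ignores all other labels allows
the poset iff the two labels occur different numbers of times. The same test
works for two disjoint sets of labels.

\begin{lemma}\label{lem:easy}
Correctness is PSPACE-hard for every non-trivial $\C$, and coNEXPTIME-hard
if $\C$ admits antichains.
\end{lemma}

\begin{proof}
Suppose $\C$ admits antichains. Following \cite{DH15}, we reduce from
inclusion of the Parikh images of FA $\A$ and $\B$. The implementation
selects an antichain and labels it, in history order, with a word of
$L(\A)$. It is a product of $\A$ with a fixed FA, and every word of $L(\A)$
is used. It is correct with respect to $\B$ iff the inclusion holds, so (R1)
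applies.

If a non-trivial $\C$ does not admit antichains, it contains all chains. Let
$\psi$ define the chains labelled over $\{0,1\}$. Then $\Q_\psi$ is correct
iff $L(\Sp)=\{0,1\}^*$, which is PSPACE-hard to decide.
\end{proof}

\begin{lemma}\label{lem:ack}
If $\C$ admits pairs, correctness is Ackermann-hard.
\end{lemma}

\begin{proof}
Let $V$ be an instance of (R3) of size $n$. We may assume that each
transition is a single increment $\inc_i$ or decrement $\dec_i$, and view
$V$ as an FA over these labels. Put $m=e(n)$.

We first construct a VASS $W$ whose computations are finite but can be very
long, in the manner of Mayr and Meyer \cite{MM}. Program $W_0$ increments
$x_0$. Program $W_{i+1}$ is
\[
(\dec_{x_0}\,\inc_y\,\inc_{x_{i+1}})^*\;
(\dec_y\,\inc_{x_0})^*\;
\inc_{x_{i+1}}\;
(\dec_{x_{i+1}}\,W_i)^*.
\]
By induction, $W_i$ has no infinite computation from any valuation: each
loop decreases a counter that its body never increases. If $x_0=a$, the
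counters $y,x_1,\dots,x_i$ are zero, and all loops are run to exhaustion,
then $W_i$ ends with $x_0=F_i(a)$ and those counters zero again. Let $W$
start from zero, increment $x_0$ a total of $m$ times, and run $W_m$. By
K\"onig's lemma, its computations have a maximum length $\ell$. Moreover,
$\ell\ge F_m(m)$.

Number the counters of $V$ and $W$ from $1$ to $d$, and add a counter $0$.
Let $\psi$ define the disjoint unions of two-element chains labelled
$\inc_i\prec\dec_i$, where $0\le i\le d$. The condition contains all these
posets. If there are $n_i$ chains for counter $i$, the linear extensions
spell exactly the legal update sequences from zero to zero with $n_i$
increments of counter $i$. Let $\Sp$ be the union of FA for:
\begin{enumerate}
\item the counting tests for $n_i\ne n_j$;
\item the language $L(V)\,\{\inc_i\dec_i\mid 0\le i\le d\}^*$;
\item the words $t_1\inc_0\dec_0\cdots t_N\inc_0\dec_0\,v$, where $N\ge0$,
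  $t_1\cdots t_N$ labels a path from the initial state of $W$, and $v$ does
  not use counter $0$.
\end{enumerate}
Only models with all $n_i$ equal to some $N$ escape the first part. The
third part allows such a model iff $W$ has a computation of length $N$, that
is, iff $N\le\ell$. If $V$ is a positive instance, it has a witness of
length at most $\ell$, so the second part allows the model for every
$N>\ell$. If $V$ is negative, the second part allows no model, and the model
with $N=\ell+1$ is rejected. Thus $\Q_\psi$ is correct iff $V$ is positive.
\end{proof}

\subsection{Upper bounds}

We return to a tame condition and the notation of Section~\ref{sec:summary}.

\begin{lemma}\label{lem:vass}
Given a frame $f$ and a set $Z$ of profiles, one can construct a VASS with
states $\mathit{in}$ and $\mathit{out}$ such that, for every block $B$ with
frame $f$ and census $v$,
\[
\Pi(B)\not\subseteq Z
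\quad\text{iff}\quad
(\mathit{in},v,\mathbf 0)\text{ can reach }(\mathit{out},\mathbf 0).
\]
If $s=1$, the vectors $v$ satisfying the right-hand side form the Parikh
image of an FA of polynomial size.
\end{lemma}

\begin{proof}
A listing of $P(B)$ is a linear extension iff it respects the order of each
cell and never lists colour $\alpha$ after colour $\beta$ when
$\alpha\lhd\beta$.

Fix a representative of each sort $\kappa$. The VASS has a counter
$(\kappa,D)$ for each proper down-set $D$ of $\kappa$. It counts the cells
of that sort in which exactly $D$ has been listed. The census is placed in
the counters $(\kappa,\emptyset)$. A step lists a minimal element $x$ of
$\kappa\setminus D$. It decrements $(\kappa,D)$ and, unless the cell is now
complete, increments $(\kappa,D\cup\{x\})$.

The finite control remembers the colours already listed and enforces $\lhd$.
It also builds a profile. For each listed element, it chooses a transition
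of $\Sp$ on the element's label, and either extends the last triple or opens
a new one, up to the limit $2r$. It may move to $\mathit{out}$ when the
profile is outside $Z$. The counters are all zero exactly when every element
has been listed, which proves the equivalence.

If $s=1$, a sort is just a colour and a label, and each step only decrements
its counter. The finite control, reading sorts, is the required FA.
\end{proof}

Let $\widehat\Q$ be an FA for the annotated runs of $\Q$, with initial state
$q_0$. Define a finite graph on pairs $(q,Z)$, where $q$ is a state of
$\widehat\Q$ and $Z$ is a set of profiles. For each frame $f$ and set $Z'$,
put an edge
\[
(q,Z)\longrightarrow(q',Z\otimes_fZ')
\]
if some path of $\widehat\Q$ from $q$ to $q'$ reads a single annotated block
with frame $f$ whose census \emph{fails} the reachability test of
Lemma~\ref{lem:vass} for $(f,Z')$. Here a single block means a word in which
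only the last letter carries a frame.

\begin{lemma}\label{lem:graph}
The implementation is incorrect iff $(q_0,\{\varepsilon\})$ can reach a pair
$(q,Z)$ in which $q$ is final and $Z$ has no accepting profile.
\end{lemma}

\begin{proof}
A run of $\Q$ that is not allowed gives such a path: take $Z'=\Pi(B)$ for
each block $B$, and apply Lemma~\ref{lem:glue}. Conversely, the words
witnessing the edges of such a path concatenate to an annotated run of $\Q$.
They are therefore its actual blocks, and each satisfies
$\Pi(B)\subseteq Z'$. By monotonicity, the set $Z_n$ of
Lemma~\ref{lem:glue} is contained in $Z$. So the run is not allowed.
\end{proof}

\begin{theorem}\label{thm:decidable}
Let $\C$ be tame and non-trivial. Correctness is Ackermann-complete if $\C$
admits pairs, coNEXPTIME-complete if it admits antichains but not pairs, and
PSPACE-complete otherwise.
\end{theorem}

\begin{proof}
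The lower bounds are Lemmas~\ref{lem:easy} and~\ref{lem:ack}.

The censuses of blocks read from $q$ to $q'$ with frame $f$ form the Parikh
image of an FA, obtained from $\widehat\Q$ by retaining only the sorts. The
edge test asks whether this semilinear set is \emph{not} contained in the
set defined by Lemma~\ref{lem:vass}. By (R2), it can be decided in
Ackermannian time. The size and number of the tests are bounded by primitive
recursive functions, as is the remaining work in Lemma~\ref{lem:graph}. This
gives the general upper bound.

If pairs are not admitted, then $s=1$. Frames and colours do not depend on
labels, so $\widehat\Q$ is a product of $\Q$ with a fixed FA and has
polynomial size. By (R1), the edge test is in NEXPTIME. The graph has
exponentially many vertices, so we can guess a simple path and verify all
its edges in NEXPTIME.

If antichains are not admitted, blocks are single positions and their
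profiles can be computed directly. Vertices have polynomial size, so the
graph can be searched in polynomial space.
\end{proof}

\section{Correctness for wild conditions}\label{sec:wild}

We reduce from universality of rational relations for five of the
obstructions, and from Hilbert's tenth problem for the two kinds of stars.

Say that an FA $\B$ over $\{0,1,c\}$ \emph{covers}
$(u,N)\in\{0,1\}^*\times\mathbb N$ if it accepts some interleaving of $u$
with $c^N$. It is undecidable whether a given $\B$ covers every pair
\cite{Ibarra,Lisovik}.

\subsection{Chains, ladders and fences}

\begin{lemma}\label{lem:rail}
If $\C$ admits one of the first four obstructions, correctness is
undecidable.
\end{lemma}

\begin{proof}
For $u=u_1\cdots u_n$, define a labelled poset $E(u,N)$. It has elements
$a_i$ labelled $u_i$ and $b_i$ labelled $\#$, for $1\le i\le n$. For the
first two obstructions, these form the chain
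$a_1\prec b_1\prec\dots\prec a_n\prec b_n$. For the other two, they form a
ladder or a fence, respectively. There are also $N$ elements labelled $c$,
incomparable with all the $a_i$ and $b_i$. These form a chain for the first
obstruction and an antichain otherwise.

The condition contains every $E(u,N)$. For ladders and fences, the elements
$a_{n+1},\dots,a_{n+N}$ of a larger member supply the antichain. The class
of all $E(u,N)$ is MSO-definable.

The only ordering of the $a_i$ and $b_i$ that respects $\prec$ and
alternates between bits and $\#$, starting with a bit, is
$a_1b_1\cdots a_nb_n$. This is clear for a chain. For a ladder or fence,
suppose that $i-1$ pairs have been listed in this way. Each $b_j$ with $j>i$
still has two unlisted predecessors, $a_{j-1}$ and $a_j$. The next pair must
therefore be $a_ib_i$.

Let $\Sp_\B$ check this alternation while ignoring $c$, and simultaneously
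run $\B$ while ignoring $\#$. It allows $E(u,N)$ iff $\B$ covers $(u,N)$.
Lemma~\ref{lem:transfer} completes the reduction.
\end{proof}

\subsection{Bands}

In a band, an operation can overtake only operations in nearby layers.
Nevertheless, a number can be passed from layer to layer, represented by how
many operations are listed early.

\begin{lemma}\label{lem:band}
If $\C$ admits bands, correctness is undecidable.
\end{lemma}

\begin{proof}
Let $\psi$ define the following layered posets, with layers
$A_0,\dots,A_{n+1}$ for $n\ge0$. Each $A_i$ has exactly one \emph{marker}
$\mu_i$, and its other elements are tagged $\mathsf a$ or $\mathsf b$.
The markers $\mu_1,\dots,\mu_n$ carry bits $u_1,\dots,u_n$. Every label also
records the layer number modulo $4$. The condition contains all these
posets. Write $E(u,N)$ for the one with exactly $N$ elements of each tag in
every layer, and call all other models \emph{unbalanced}.

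Call a listing \emph{orderly} if it has the form
\[
\mu_0\,\pi_0\,\mu_1\,\pi_1\cdots\mu_{n+1}\,\pi_{n+1},
\qquad \pi_i\subseteq A_i\cup A_{i+1},
\]
where $A_{n+2}=\emptyset$. Every orderly listing is a linear extension.
Conversely, an FA can recognise which linear extensions are orderly. Once
the markers before $\mu_i$ have been listed, the next marker must be $\mu_i$
or $\mu_{i+1}$, so residues suffice to enforce their order. An element
between $\mu_i$ and $\mu_{i+1}$ must belong to one of
$A_{i-1},\dots,A_{i+2}$, so its residue identifies its layer. The same holds
after the last marker.

The specification $\Sp_\B$ accepts two kinds of orderly listing. In the
first, for some $i\le n$, all non-markers of $A_i\cup A_{i+1}$ lie in
$\pi_i$. This is checked by their absence from $\pi_{i-1}$ and $\pi_{i+1}$.
A counting test on $\pi_i$ must then show that two of its four possible
labels occur different numbers of times. Exactly the unbalanced models have
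such a listing.

In the second kind, all $\mathsf b$-elements of each $A_i$ lie in $\pi_i$,
and $\pi_{n+1}$ has no $\mathsf a$-element. For $i\le n$, the tags of
$\pi_i$ belong to $(\mathsf{ab})^*\mathsf a^{d_i}$ for some $d_i\ge0$.
Moreover,
\[
c^{d_0}u_1c^{d_1}\cdots u_nc^{d_n}\in L(\B).
\]
An FA checks this by feeding $\B$ one $c$ for each surplus $\mathsf a$.

For such a listing of $E(u,N)$, counting the $\mathsf a$-elements gives
$(n+2)N=(n+1)N+\sum_i d_i$. Thus $\sum_i d_i=N$, and $\B$ covers $(u,N)$.
Conversely, suppose $\B$ accepts the displayed word and $\sum_i d_i=N$. For
each $i\le n$, put $d_0+\dots+d_i$ of the $\mathsf a$-elements of $A_{i+1}$
in $\pi_i$, and the rest in $\pi_{i+1}$. Then $\pi_i$ has $N+d_i$ such
elements and $\pi_{n+1}$ has none, as required.

Hence $\Sp_\B$ allows all unbalanced models, and allows $E(u,N)$ iff $\B$
covers $(u,N)$. Apply Lemma~\ref{lem:transfer}.
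\end{proof}

\subsection{Stars}

\begin{lemma}\label{lem:stars}
If $\C$ admits up-stars or down-stars, correctness is undecidable.
\end{lemma}

\begin{proof}
We treat up-stars. For down-stars, reverse the posets and the specification.
By Matiyasevich's theorem \cite{Mat}, solvability over $\mathbb N$ is
undecidable for systems of equations $x=1$, $x+y=z$ and $xy=z$. We may
assume that the variables within each equation are distinct.

Given a system, let $\psi$ define the disjoint unions of isolated elements,
labelled by variables, and up-stars. Each star belongs to a multiplication
equation $e$. Its centre is labelled $p_e$, and its leaves, possibly none,
are labelled $l_e$. The condition contains all these posets. Interpret each
variable as the number of elements carrying it.

The specification is a union of tests, each ignoring the labels it does not
mention. First, it tests whether an equation $x=1$ or $x+y=z$ fails. For
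each equation $e$ of the form $xy=z$, it also tests whether the number of
$p_e$ differs from $x$, or the number of $l_e$ differs from $z$. These tests
all concern antichains. Finally, it includes the languages
\[
p_e\,(l_e\,y)^*\,l_e\,\{p_e,l_e\}^*
\qquad\text{and}\qquad
\{p_e,l_e\}^*\,p_e\,(l_e\,y)^*\,y^+.
\]
Leaves listed before the second centre belong to the first star. Hence the
first language allows the poset iff some star of $e$ has more than $y$
leaves. All leaves of the last star are listed after its centre, and all
other stars can be completed before it. Hence the second language allows the
poset iff some star of $e$ has fewer than $y$ leaves.

A model is therefore rejected exactly when all linear equations hold and,
for each equation $xy=z$, there are $x$ stars with $y$ leaves each and $z$
leaves in total. Such a model exists iff the system has a solution. Apply
Lemma~\ref{lem:transfer}.
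\end{proof}

Lemmas~\ref{lem:rail}--\ref{lem:stars} cover all seven obstructions.

\begin{theorem}\label{thm:undecidable}
Correctness is undecidable for every wild condition.
\end{theorem}

\subsection{Lower bound for monitoring}

\begin{theorem}\label{thm:memory}
For every wild condition, there is a specification all of whose monitors
have memory $\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
A poset with $m$ elements that $\C$ contains occurs in a history of length
$O(m)$. To see this, replace each gap around the selected positions by a
shortest word with the same image under $h$. It therefore suffices to find,
in a poset of size $O(m^2)$, a cut with $2^{\Omega(m)}$ labellings of the
prefix that are pairwise distinguished by labellings of the suffix.

Suppose first that Lemma~\ref{lem:rail} or~\ref{lem:band} applies. Use
$\Sp_\B$, where
\[
L(\B)=\{0,1\}^*\,1\,(\{0,1\}c)^*\,1\,\{0,1\}^*.
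\]
It allows $E(u,N)$ iff $u$ has two $1$s at distance $N+1$. Fix a history
containing $E(0^{2m},2m)$. Labelling surplus elements by $\bot$ gives every
$E(u,N)$ with $|u|=2m$ and $N\le2m$. Cut the history so that $m$ of the
elements carrying bits lie on each side. Let $L,R\subseteq\{1,\dots,2m\}$ be
their sets of indices.

Some difference $\delta\ne0$ occurs in at least $m/4$ pairs
$(i,i+\delta)\in L\times R$. These pairs are disjoint edges of the graph
joining indices at distance $|\delta|$, which is a union of paths. Keeping
every second pair along each path leaves at least $m/8$ pairs, with no edges
between different pairs. Set all other bits to $0$, and take
$N=|\delta|-1$. The run is now allowed iff both bits of some retained pair
are $1$. All assignments to the retained bits in the prefix are therefore
distinguishable.

For up-stars, take a history containing $m+1$ stars with $2m$ leaves each.
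Choose the star whose $m$th leaf, in history order, occurs latest, and cut
just after that leaf. This star has $m$ leaves in the suffix. Each of the
others, numbered $1,\dots,m$, has at least $m$ leaves in the prefix. Label
their centres $p$. For $I\subseteq\{1,\dots,m\}$ and each $i\in I$, label
$i$ prefix leaves of star $i$ by $l_1$, and another $m-i$ by $l_2$. For
$1\le j\le m$, label $j$ suffix leaves of the chosen star by $y_1$, and the
other $m-j$ by $y_2$. Everything else is labelled $\bot$. The specification
\[
p\,(l_1y_1)^*(l_2y_2)^*\{p,l_1,l_2\}^*
\]
allows the run iff some $i\in I$ satisfies $i\ge j$ and $m-i\ge m-j$, that
is, iff $j\in I$. This distinguishes $2^m$ prefixes. For down-stars, use the
same cut and labels and reverse the specification.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The cost of verifying a regular condition is determined by which of nine
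families of posets it admits. Table~\ref{tab:summary} lists the consequences
for the conditions of Example~\ref{ex:conditions}. Its last two rows show
how sensitive quiescent consistency is, even for two processes. Keeping
pairs of calls in order makes verification Ackermann-complete, and allowing
one epoch of slack makes it undecidable.

\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l}
\textbf{Condition} & \textbf{Reason} & \textbf{Correctness}\\ \hline
Linearizability & tame, bounded antichains & PSPACE-complete (cf.\ \cite{AMP})\\
Sequential consistency & two chains & undecidable (cf.\ \cite{AMP})\\
Quiescent consistency & tame, antichains, not pairs & coNEXPTIME-complete \cite{DH17}\\
Quiescent sequential consistency & two chains & undecidable \cite{DH15}\\ \hline
Quiescent consistency, paired calls & tame, pairs & Ackermann-complete\\
Quiescent consistency with slack & bands & undecidable
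\end{tabular}
\caption{Instances of Theorem~\ref{thm:main}, for a fixed number of at least
two processes.}
\label{tab:summary}
\end{table}

The closest earlier classification comes from trace theory: inclusion of
rational trace languages is decidable exactly when independence is
transitive \cite{AH}. There, whether two events commute depends only on
their letters. Regular conditions may use the entire history, and our
obstructions describe the resulting orders directly. The algorithm of
Section~\ref{sec:decidable} develops the method of Dongol and Hierons
\cite{DH15,DH17}, who combine a subset construction at quiescent points with
comparisons of Parikh images between them. Thin cuts take the place of
quiescent points, and Theorem~\ref{thm:structure} shows that enough of them
exist whenever correctness is decidable.

Specifications that accept all faulty encodings are a standard device in
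undecidability proofs \cite{Ibarra,AMP,DH15}. Bouajjani, Emmi, Enea and
Hamza \cite{BEEH} use numbers of operations as counters to prove that
linearizability is undecidable for unboundedly many processes. Hamza
\cite{Hamza} shows that it is EXPSPACE-complete when a bound on the number
of processes is part of the input. Amarilli and Paperman \cite{AP} study
membership from the opposite direction, fixing the specification and
allowing arbitrary posets. Conrado and Pavlogiannis \cite{CP} use MSO to
describe weak memory models, and study reachability and robustness of
programs.

Theorem~\ref{thm:main} concerns arbitrary finite-state specifications. A
wild condition may still be decidable for a particular data type, and a
joint classification of conditions and specifications is left open. Our
model also assigns a single partial order to each history. Extending the
classification to numerical constraints on the sequential order, such as
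those of quantitative quiescent consistency \cite{JR}, is another direction
for further work.

\begin{thebibliography}{99}\small

\bibitem{AH} IJ.~J. Aalbersberg and H.~J. Hoogeboom. Characterizations of
the decidability of some problems for regular trace languages.
\emph{Mathematical Systems Theory} 22, 1989.

\bibitem{AMP} R.~Alur, K.~McMillan and D.~Peled. Model-checking of
correctness conditions for concurrent objects. \emph{Information and
Computation} 160, 2000.

\bibitem{AP} A.~Amarilli and C.~Paperman. Topological sorting with regular
constraints. \emph{ICALP}, 2018.

\bibitem{BEEH} A.~Bouajjani, M.~Emmi, C.~Enea and J.~Hamza. Verifying
concurrent programs against sequential specifications. \emph{ESOP}, 2013.

\bibitem{Colcombet} T.~Colcombet. Regular cost functions, part I: logic and
algebra over words. \emph{Logical Methods in Computer Science} 9(3), 2013.

\bibitem{CP} G.~K. Conrado and A.~Pavlogiannis. An MSO framework for
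weak-memory verification and robustness. arXiv:2606.20134, 2026.

\bibitem{CO} W.~Czerwi\'nski and {\L}.~Orlikowski. Reachability in vector
addition systems is Ackermann-complete. \emph{FOCS}, 2021.

\bibitem{DH15} B.~Dongol and R.~M. Hierons. Decidability and complexity for
quiescent consistency and its variations. arXiv:1511.08447, 2015.

\bibitem{DH17} B.~Dongol and R.~M. Hierons. Decidability and complexity for
quiescent consistency and its variations. \emph{Information and Computation}
257, 2017.

\bibitem{GCL} R.~Guttenberg, W.~Czerwi\'nski and S.~Lasota. Reachability and
related problems in vector addition systems with nested zero tests.
\emph{LICS}, 2025. arXiv:2502.07660.

\bibitem{HH} C.~Haase and P.~Hofman. Tightening the complexity of
equivalence problems for commutative grammars. \emph{STACS}, 2016.

\bibitem{Hamza} J.~Hamza. On the complexity of linearizability.
\emph{NETYS}, 2015.

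\bibitem{Hauschildt} D.~Hauschildt. \emph{Semilinearity of the Reachability
Set is Decidable for Petri Nets}. PhD thesis, University of Hamburg, 1990.

\bibitem{HW} M.~Herlihy and J.~Wing. Linearizability: a correctness
condition for concurrent objects. \emph{ACM TOPLAS} 12(3), 1990.

\bibitem{Huynh} D.~T. Huynh. The complexity of equivalence problems for
commutative grammars. \emph{Information and Control} 66, 1985.

\bibitem{Ibarra} O.~H. Ibarra. The unsolvability of the equivalence problem
for $\varepsilon$-free NGSM's with unary input (output) alphabet and
applications. \emph{SIAM Journal on Computing} 7(4), 1978.

\bibitem{JR} R.~Jagadeesan and J.~Riely. Between linearizability and
quiescent consistency: quantitative quiescent consistency. \emph{ICALP},
2014.

\bibitem{Lamport} L.~Lamport. How to make a multiprocessor computer that
correctly executes multiprocess programs. \emph{IEEE Transactions on
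Computers} 28(9), 1979.

\bibitem{Leroux13} J.~Leroux. Presburger vector addition systems.
\emph{LICS}, 2013.

\bibitem{Leroux21} J.~Leroux. The reachability problem for Petri nets is not
primitive recursive. \emph{FOCS}, 2021.

\bibitem{LS} J.~Leroux and S.~Schmitz. Reachability in vector addition
systems is primitive-recursive in fixed dimension. \emph{LICS}, 2019.
arXiv:1903.08575.

\bibitem{Lisovik} L.~P. Lisovik. The identity problem for regular events
over the direct product of free and cyclic semigroups. \emph{Doklady
Akademii Nauk Ukrainskoj SSR, Ser.~A} 6, 1979.

\bibitem{Mat} Yu.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press,
1993.

\bibitem{MM} E.~W. Mayr and A.~R. Meyer. The complexity of the finite
containment problem for Petri nets. \emph{Journal of the ACM} 28(3), 1981.

\end{thebibliography}
\end{document}
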